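# The cotangent bundle of an orbit space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerman, Montgomery and Sjamaar conjectured in 1993 that the reduction at zero of $T^*X$ by a proper action depends only on the smooth structure of the orbit space. We prove, for all proper actions, that a diffeomorphism of orbit spaces lifts canonically to a homeomorphism of the reduced spaces which is a symplectomorphism on every stratum. We prove that the lift is an isomorphism of the smooth Poisson algebras, as conjectured, whenever the orbit space has no boundary. More generally, this holds whenever the orbit dimension drops by at most two along the boundary.

## 1. Introduction

Let a Lie group $G$ act properly on a manifold $X$, with connected orbit space $Q=X/G$, and put $C^\infty(Q)=C^\infty(X)^G$. Let $J$ be the momentum map on $T^*X$ and let
$$M=J^{-1}(0)/G .$$
The restrictions of invariant smooth functions form a Poisson algebra $C^\infty(M)$, and $M$ is stratified by connected symplectic manifolds [SL, BL]. A *diffeomorphism* of such quotients is a homeomorphism that identifies the smooth functions. Primes refer to a second proper action.

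Huebschmann, Perlmutter and Ratiu [HPR] ask how to describe the reduced Poisson algebra in terms of $Q$. They do this for principal actions, using invariant functions and vector fields, and show that the method fails for non-free actions. At zero momentum the expected answer is that $Q$ alone suffices.

**Conjecture** ([LMS, Conjecture 3.7]; see also [CO]). *If $Q$ and $Q'$ are diffeomorphic, there is a homeomorphism $M\to M'$ inducing an isomorphism of Poisson algebras $C^\infty(M')\to C^\infty(M)$.*

### Previous results

- For a single orbit type, $M=T^*Q$; see [HR]. The stratification of $M$ in general is described in [PRS], in terms of the action.
- Chen and Ou [CO], using a theorem of Tevelev [Te], proved the conjecture for the pair formed by a polar action and its generalized Weyl group acting on a section. This is the strongest result on the conjecture that I know of.
- Schwarz's lifting theorem for vector fields [S2] shows that the fibrewise *linear* functions on $M$ depend only on $Q$.
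- For complex reductive groups, the reduction is recovered from the quotient when the action is "2-large" [S3, FL]. Normality of linear reductions is known under largeness or other numerical hypotheses, and for particular groups and representations [HSS1, HSS2, CB, Jo].

### New results

Let $Q_j$ be the union of the orbit type strata of codimension $j$ in $Q$. Then $T^*Q_0$ is open and dense in $M$. The strata in $Q_1$ are the *boundary strata*. The *multiplicity* of a boundary stratum is the dimension of a principal orbit minus the dimension of an orbit in that stratum.

In §5 we define, from $(Q,C^\infty(Q))$ alone, a Poisson algebra $\mathcal S(Q)$ of functions on $T^*Q_0$, called *symbols*.

**Theorem A.** *Let the actions be arbitrary proper actions.*

1. *Symbols extend continuously to $M$ and separate its points. They include all functions induced by invariant smooth symmetric contravariant tensors on $X$.*
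2. *A diffeomorphism $\phi:Q\to Q'$ maps $Q_0$ onto $Q'_0$, and its cotangent lift extends uniquely to a homeomorphism $\Phi:M\to M'$.*
3. *$\Phi$ identifies $\mathcal S(Q')$ with $\mathcal S(Q)$ and maps each stratum of $M$ symplectomorphically onto a stratum of $M'$.*

**Theorem B.** *If all boundary multiplicities of $X$ are at most $2$, every symbol is induced by invariant smooth symmetric tensors on $X$. If this condition holds for both actions, then $\Phi^*:C^\infty(M')\to C^\infty(M)$ is an isomorphism of Poisson algebras.*

*In particular, the conjecture is true for every orbit space without boundary strata, with no assumption on the groups or the actions.*

The multiplicity condition also holds for all proper actions of abelian groups, of $O(3)$, and of the Euclidean group of $\mathbb R^3$.

Both theorems rest on the following result in invariant theory. Let $V$ be an orthogonal representation of a compact group $K$. Let $B$ be the algebra of complex-valued invariant polynomial functions on the real zero level of the momentum map in $T^*V$.

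**Theorem C.**

1. *The normalization of $B$ is the ring of regular functions on the part of $\operatorname{Spec}B$ lying over the strata of codimension at most $1$ in $V_{\mathbb C}/\!\!/K_{\mathbb C}$.*
2. *If all boundary multiplicities of $V$ are at most $2$, then $B$ is normal.*
3. *If $V$ is faithful and $V/K$ has no boundary strata, then $V_{\mathbb C}$ is 2-large.*

Part 2 proves, for these representations, the normality predicted by the conjecture of Herbig, Schwarz and Seaton [HSS1]. No classification of representations is used.

**What is not proved.** If a boundary stratum has multiplicity at least $3$, Theorem A still applies, but I do not prove that $\Phi$ preserves $C^\infty$ everywhere. It does so over $Q_0\cup Q_1\cup Q_2$ (Remark 6.2). Normality of $B$ in the remaining cases would complete the conjecture.

## 2. Linear actions

In §§2–4, $K$ is compact and acts orthogonally on $V$, with principal isotropy group $H$. Put $Q=V/K$ and $d=\dim Q$. Bold letters denote complexifications of groups and vector spaces, $\mathfrak g=\mathfrak k_{\mathbb C}$, and $\langle\,,\rangle$ is extended bilinearly.

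On $E=\mathbf V\oplus\mathbf V=T^*\mathbf V$ put
$$\mu_u(x,\xi)=\langle ux,\xi\rangle,\qquad u\in\mathfrak g .$$
Let $\mathbf N$ be the zero scheme of $\mu$, let $N=\mathbf N\cap V^2$, and let $\mathbf Z$ be the Zariski closure of $N$. Put
$$A=\mathbb C[\mathbf V]^K,\quad B=B(V,K)=\mathbb C[\mathbf Z]^K,\quad \mathbf Q=\operatorname{Spec}A,\quad \mathbf M=\operatorname{Spec}B.$$
Let $\pi:\mathbf V\to\mathbf Q$ and $\varpi:\mathbf M\to\mathbf Q$ be the projections, and let $\tilde B$ be the normalization of $B$. The group $GL_2(\mathbb R)$ acts on pairs $(x,\xi)$ and preserves $N$. Hence $GL_2(\mathbb C)$ acts on $\mathbf M$ and on $\tilde B$.

We use Luna's slice theorem and stratification [L1], and the finiteness of $\mathbf V^L/\!\!/N_{\mathbf K}(\mathbf L)\to\mathbf Q$ for closed subgroups $L\subset K$ [L2].

We also use the Kempf–Ness theorem [KN]. Call $v\in\mathbf V$ *minimal* if $\langle uv,\bar v\rangle=0$ for all $u\in\mathfrak k$. An orbit is closed exactly when it contains a minimal vector. Its minimal vectors then form one $K$-orbit, and they satisfy $\mathbf K_v=(K_v)_{\mathbb C}$. Real vectors are minimal.

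Let $\mathbf Q_j$ be the union of the Luna strata of codimension $j$. Each stratum is irreducible, with closure $\pi(\mathbf V^L)$ for some $L\subset K$, so it contains images of real vectors. Thus every complex slice representation is the complexification of a real one.

Points of $N$ with $x$ principal are dense in $N$. Indeed, given $(x,\xi)\in N$, approximate $\xi$ by a principal vector $\xi'$ of the slice at $x$, and take $(x+t\xi',\xi')$ with $t>0$ small. So $\mathbf Z$ is the closure of the vector bundle $\mathbf N|_{\pi^{-1}\mathbf Q_0}$. In particular $\mathbf M$ is irreducible of dimension $2d$, and $\varpi^{-1}\mathbf Q_0=T^*\mathbf Q_0$.

**Local model.** Let $S=S^L\oplus S'$ be a slice representation of an isotropy group $L$. By Luna's theorem, $\mathbf Q(S)\to\mathbf Q(V)$ is étale near $0$, and the pullback of $\mathbf V$ is $\mathbf K\times_{\mathbf L}\mathbf S$. Covectors conormal to the orbits correspond under this identification, and closure commutes with étale base change. Hence, over a neighbourhood of $0$,
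$$\mathbf M(V)\times_{\mathbf Q(V)}\mathbf Q(S)\;\cong\;\mathbf M(S)=T^*\mathbf S^L\times\mathbf M(S').\tag{1}$$
The same holds for the normalizations.

At a boundary point of multiplicity $m$, we have $S'=\mathbb R^{m+1}$, and $L$ is transitive on the unit sphere. So $N(S')$ consists of collinear pairs. Put $t=|x|^2$, with dual coordinate $\tau$. Then
$$B(S')=\mathbb C\big[|x|^2,\langle x,\xi\rangle,|\xi|^2\big]=\mathbb C[t,t\tau,t\tau^2].\tag{2}$$
This is a normal quadric cone, independent of $m$.

For a closed subgroup $L\subset K$, put $d_L=\dim\pi(\mathbf V^L)$. Then $d_L\le d-1$ unless $L$ fixes a principal point, and $d_L\le d-2$ unless $L$ fixes a point over $Q_0\cup Q_1$. Let $\Sigma_L\subset\mathbf N/\!\!/\mathbf K$ be the set of closed orbits with stabilizer conjugate to $\mathbf L$, and let $\mathbf N_L$ be its preimage in $\mathbf N$. Finitely many $\mathbf N_L$ cover $\mathbf N$.

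**Lemma 2.1.** *$\Sigma_L$ is smooth and symplectic of dimension at most $2d_L$, and $\dim\mathbf N_L\le\dim V+d_L$.*

For estimates of this kind for quivers, see [CB].

*Proof.* The group $N_{\mathbf K}(\mathbf L)/\mathbf L$ acts principally on the open subset of $E^L$ consisting of points with closed orbit and stabilizer $\mathbf L$. The variety $\Sigma_L$ is the symplectic reduction of this open set. So, if nonempty, it has dimension $2(\dim V^L-\dim(\mathfrak k/\mathfrak l)^L)$.

At a generic $x\in V^L$, the differential of the map from $V^L$ to the stratum of $Q$ through $x$ has kernel $(\mathfrak kx)^L=\mathfrak k^Lx$. Hence $d_L\ge\dim V^L-\dim(\mathfrak k/\mathfrak l)^L$. This proves the first assertion.

Let $Y$ be an irreducible component of $\mathbf N_L$. By the Hilbert–Mumford criterion, every point of $Y$ has the form $gy$, where $y_0=\lim_{t\to0}\lambda(t)y$ exists and has closed orbit, and $\lambda$ is a cocharacter of a fixed maximal torus. There are countably many $\lambda$. So, for one of them, a smooth variety of such pairs $(g,y)$ dominates $Y$.

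On this variety the three maps $gy$, $y$ and $y_0$ pull the symplectic form $\omega$ back to the same form. The first two agree because $\mu(y)=0$. The last two agree because $\omega$ pairs opposite $\lambda$-weights. The third pullback comes from $\Sigma_L$. Therefore $\omega|_Y$ has generic rank at most $2d_L$, which forces $\dim Y\le\frac12\dim E+d_L$. ∎

## 3. The normalization

**Proposition 3.1.** *A closed subset of codimension at least $2$ in $\mathbf Q$ has preimages of codimension at least $2$ in $\mathbf V$ and in $\mathbf M$.*

*Proof.* By the local model, $\pi$ and $\varpi$ are equidimensional over $\mathbf Q_0\cup\mathbf Q_1$. By (1), it remains to show that $\pi^{-1}(0)$ and $\varpi^{-1}(0)$ have codimension at least $2$ when $d\ge2$.

In that case the linearly independent pairs $(x,\xi)\in N$ are Zariski dense in $\mathbf Z$. For such a pair, and for $a,b\in\mathbb C$ and $u\in\mathfrak k$,
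$$\langle u(ax+b\xi),\bar ax+\bar b\xi\rangle=(a\bar b-\bar ab)\langle ux,\xi\rangle=0 .$$
So every vector of the plane $\mathbb Cx+\mathbb C\xi$ has a closed orbit, and
$$(\mathbb Cx+\mathbb C\xi)\cap\pi^{-1}(0)=\{0\}.\tag{3}$$
This proves the assertion about $\pi^{-1}(0)$.

Suppose that $\varpi^{-1}(0)$ contains a prime divisor $D$. If $D$ is not $GL_2$-stable, then $GL_2\cdot D$ contains a dense open subset of $\mathbf M$. It then contains the image of an independent real pair, contradicting (3). So $D$ is $GL_2$-stable.

By Luna's theorem, the stabilizer of each closed orbit in $\mathbf Z$ contains a conjugate of $\mathbf H$. By Lemma 2.1, the locus in $\mathbf M$ where it is strictly larger has dimension at most $2d-2$. Its complement $\mathbf M^\circ$ is a component of $\Sigma_H$. Thus $\mathbf M^\circ$ is smooth and symplectic, and it meets $D$.

The function $\langle x,x\rangle$ vanishes on $D$. By stability, so do $\langle x,\xi\rangle$ and $\langle\xi,\xi\rangle$. The Hamiltonian fields of these three functions generate the $SL_2$-action, and at a general point of $D$ they lie in the line $(TD)^\omega$. The group $SL_2$ has no one-dimensional orbit in an affine variety, so it fixes $D$ pointwise.

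The fixed locus of a reductive group of symplectomorphisms is a symplectic submanifold, and so has even codimension. Hence $SL_2$ acts trivially on $\mathbf M$. This is false, because it exchanges $\langle x,x\rangle$ and $\langle\xi,\xi\rangle$. ∎

By (1) and (2), $\mathbf M$ is normal over $\mathbf Q_0\cup\mathbf Q_1$. So for every open $U\subset\mathbf Q_0\cup\mathbf Q_1$ whose complement in $\mathbf Q$ has codimension at least $2$,
$$\tilde B=\mathcal O(\varpi^{-1}U).\tag{4}$$
This proves Theorem C(1). It also shows that $\tilde B$ is closed under the Poisson bracket.

## 4. Normality

### 4.1. Finite principal isotropy

**Proposition 4.1.** *If $H$ is finite, then $\mathbf N$ is a complete intersection of dimension $\dim V+d$. If moreover all multiplicities are at most $1$, then $\mathbf N$ is normal, $\mathbf N=\mathbf Z$, and $B$ is normal.*

*Proof.* The scheme $\mathbf N$ is defined by $\dim K=\dim V-d$ equations, so the first assertion follows from Lemma 2.1.

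The scheme $\mathbf N$ is smooth at points with finite stabilizer. All other points lie in sets $\mathbf N_L$ with $\dim L>0$, and for these $d_L\le d-1$. If $d_L\le d-2$, then $\mathbf N_L$ has codimension at least $2$.

If $d_L=d-1$, then $L$ fixes a boundary point, so $\dim L=1$. An orbit in $\mathbf N_L$ with infinite stabilizer then has dimension at most that of the closed orbit in its closure, so it is closed. Such orbits fill a set of dimension at most
$$(2d-2)+(\dim K-1)=\dim\mathbf N-3.$$

By Serre's criterion $\mathbf N$ is normal. It is a cone, hence connected, hence irreducible. Since $\dim\mathbf Z=\dim V+d$, we get $\mathbf N=\mathbf Z$, and so $B$ is normal. ∎

### 4.2. Proof of Theorem C(2)

The hypothesis says that the orbits whose dimension drops by $3$ or more form a set of codimension at least $2$ in $Q$. It therefore passes to the identity component $K^0$. Since $B(V,K)=B(V,K^0)^{K/K^0}$, we may assume that $K$ is connected and acts faithfully.

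**Step 1: $T=H^0$ is a torus.** Fix an invariant inner product on $\mathfrak k$. For $x\in\pi^{-1}\mathbf Q_0$, let $P(x)$ be the orthogonal projection of $\mathfrak g$ onto $[\mathfrak g_x,\mathfrak g_x]$. This is a regular equivariant function of $x$.

At a boundary point of multiplicity $m\le2$, the isotropy algebra is $\mathfrak l'\oplus\mathfrak{so}(m+1)$, where $\mathfrak l'$ acts trivially on the slice. The isotropy algebra of a principal point of the slice is the sum of $\mathfrak l'$ and an abelian algebra. So $P$ is constant on the slice and has no pole over $\mathbf Q_1$.

By Proposition 3.1, $P$ is a polynomial. It is homogeneous of degree $0$, hence constant. Thus $[\mathfrak h,\mathfrak h]$ annihilates every principal vector, and so it is zero.

Put $W=V^T$, $C=Z_K(T)$ and $\Gamma=N_K(T)/C$. The group $C$ is connected, $\Gamma$ is finite, and $\mathbf W/\!\!/\mathbf C\to\mathbf Q$ is finite and surjective. We shall prove that restriction gives an isomorphism
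$$B(V,K)\cong B(W,C)^\Gamma.\tag{5}$$
For the adjoint representation this is the two-variable case of a theorem of Joseph [Jo].

**Step 2: two determinants.** Choose a cocharacter of $T$ with the same fixed vectors as $T$ in $\mathbf V$ and in $\mathfrak g$. Write $\mathbf V_\pm$ and $\mathfrak g_\pm$ for the sums of its positive and negative weight spaces.

If $x\in\mathbf W$ lies over $\mathbf Q_0$, then $\mathfrak g_x=\mathfrak t_{\mathbb C}$, and $T$ acts trivially on $\mathbf V/\mathfrak gx$. So $u\mapsto ux$ gives isomorphisms $\mathfrak g_\pm\to\mathbf V_\pm$. Let $n$ be the common dimension of these four spaces. Fix bases and define polynomials on $\mathbf W$ by
$$\Delta_\pm(x)=\det(\mathfrak g_\pm\to\mathbf V_\pm,\ u\mapsto ux).$$

*Claim: $\Delta_+/\Delta_-$ is a nonzero constant.*

First let $w\in W$ be a real boundary point, with isotropy group $L$ and slice $S$. The set $\mathbf C\cdot(w+\mathbf S^T)$ contains a neighbourhood of $w$ in $\mathbf W$, and the $\Delta_\pm$ are semi-invariants of $\mathbf C$. For small $s\in\mathbf S^T$, the value $\Delta_\pm(w+s)$ is a unit times
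$$\det(\mathfrak l_\pm\to\mathbf S_\pm,\ u\mapsto us).$$
Principal points are dense in $W$, so $\mathfrak t$ is a principal isotropy algebra of the slice. There are two cases.

- If $m\le1$, then $\dim\mathfrak l\le\dim\mathfrak t+1$, so $\mathfrak l_\pm=0$.
- If $m=2$, then $T$ rotates $S'=\mathbb R^3$ about an axis, and $\mathfrak l^T=\mathfrak t$. Both determinants are nonzero multiples of the coordinate on that axis.

In either case $\Delta_+/\Delta_-$ is a unit at $w$.

Now suppose that $D$ is a component of the divisor of $\Delta_+/\Delta_-$. It is $\mathbf C$-stable, so $\pi(D)$ is closed, and $\pi(D)$ misses $\mathbf Q_0$. By Proposition 3.1 for $(W,C)$, the set $\pi(D)$ has codimension $1$. It therefore contains $\pi(v)$ for some real boundary point $v$.

Choose a $C$-minimal vector $w\in D$ over $\pi(v)$. Being $T$-fixed, $w$ is also $K$-minimal. Hence $w\in Kv$ is a real boundary point, which is a contradiction. This proves the claim.

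The two cases also show that $\dim C_w\le\dim T+1$ for $w\in W$ over $Q_0\cup Q_1$. So $C/T$ acts on $W$ with finite principal isotropy and multiplicities at most $1$. By Proposition 4.1, $B(W,C)$ is normal. It therefore suffices to prove (5).

The characters of $\Delta_+$ and $\Delta_-$ are mutually inverse, and by the claim they are equal. Hence we can fix an isomorphism of $\mathbf C$-modules
$$\det(\mathbf V_-\oplus\mathbf V_-)\cong(\det\mathfrak g_-)^{\otimes2}.\tag{6}$$

**Step 3: a trace map.** The geometry here is modelled on the doubled Grothendieck–Springer map; compare [Gi]. Let $\mathbf P$ be the parabolic subgroup with Lie algebra $\mathfrak c_{\mathbb C}\oplus\mathfrak g_+$. Consider the projective morphism
$$\rho:\tilde E=\mathbf K\times_{\mathbf P}(\mathbf W\oplus\mathbf V_+)^2\longrightarrow E .$$
The variety $\tilde E$ is smooth of dimension $\dim E-n$. The relative canonical bundle $\omega_\rho$ is the homogeneous line bundle with fibre $(\det\mathfrak g_-)^{-1}\otimes\det(\mathbf V_-^2)$. Let $\mathcal U\subset\mathfrak g\otimes\mathcal O_{\tilde E}$ be the homogeneous subbundle with fibre $\mathfrak g_+$. Then (6) gives an equivariant isomorphism
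$$\kappa:\omega_\rho^{-1}\to\Lambda^n\mathcal U .$$

Let $\mathcal K=\Lambda^\bullet\mathfrak g\otimes\mathcal O_E$ be the Koszul complex of $\mu$, placed in degrees $\le0$. For $u\in\mathfrak g_+$, the function $\mu_u$ vanishes on $(\mathbf W\oplus\mathbf V_+)^2$. So the inclusion $\Lambda^n\mathcal U[n]\to\rho^*\mathcal K$ is a map of complexes. Combined with $\kappa$, it gives
$$\mathcal O_{\tilde E}\longrightarrow\rho^*\mathcal K\otimes\omega_\rho[-n]=\rho^!\mathcal K .$$
By Grothendieck duality [Ha], this corresponds to a morphism $\theta:R\rho_*\mathcal O_{\tilde E}\to\mathcal K$. Taking $H^0$ and restricting to $\mathbf Z$, we obtain an equivariant $\mathbb C[E]$-linear map
$$\operatorname{tr}:\mathbb C[\tilde E]\to\mathbb C[\mathbf Z].$$

**Step 4: evaluating the trace.** Let $y=(x,\xi)\in N$, with $x\in W$ principal for $K$. Then $\xi\in W$.

We have $\mathbf K/\mathbf P=K/C$, and a real vector in $\mathbf W\oplus\mathbf V_+$ lies in $W$. Therefore
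$$\rho^{-1}(y)=\{kC:kTk^{-1}\subset K_x\}=\Gamma.$$
The map $\rho$ is an immersion at these points, because $\Delta_-\neq0$ there. After completion at $y$, the complex $R\rho_*\mathcal O_{\tilde E}$ is thus a direct sum of structure sheaves of smooth branches $Y_\gamma$ of codimension $n$, indexed by $\gamma\in\Gamma$. Hence
$$\operatorname{tr}(f)(y)=\sum_{\gamma\in\Gamma}c_\gamma\, f([\gamma,\gamma^{-1}y]),$$
where $c_\gamma$ is the scalar by which $\mathcal O_{Y_\gamma}\xrightarrow{\theta}\mathcal K\to\mathbb C_y$ differs from evaluation at $y$.

To compute $c_1$, let $\nu=\mathbf V_-^2/\mathfrak g_-y$ be the normal space of $Y_1$. Applying $\operatorname{Tor}_n(-,\mathbb C_y)$ to this composite gives
$$\Lambda^n\nu^*\longrightarrow\Lambda^n\mathfrak g\longrightarrow\Lambda^nT_y^*E .$$
By duality for the regular embedding of $Y_1$, the first arrow is $\kappa$, up to a sign depending only on $n$. The second is the $n$-th exterior power of $u\mapsto d_y\mu_u$. The composite is $c_1$ times the natural inclusion.

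Identify $\nu$ with $0\oplus\mathbf V_-$. In the fixed bases, the canonical isomorphism $\det\nu\to\det(\mathbf V_-^2)\otimes(\det\mathfrak g_-)^{-1}$ is multiplication by $\Delta_-(x)$. So $\kappa$ is a fixed nonzero constant times $\Delta_-(x)^{-1}$.

Also $d_y\mu_u(0,\eta)=\langle ux,\eta\rangle$. So the map $\mathfrak g_+\to\nu^*$ has determinant a fixed nonzero constant times $\Delta_+(x)$.

By Step 2, $c_1$ is a nonzero constant $c$ independent of $y$. By equivariance, $c_\gamma=c$ for all $\gamma$.

**Step 5: conclusion.** A polynomial $f\in\mathbb C[\mathbf W^2]^C$ defines an invariant function on $\tilde E$, through the projection $(\mathbf W\oplus\mathbf V_+)^2\to\mathbf W^2$. So $\operatorname{tr}(f)\in B(V,K)$.

We have $N(W,C)=N\cap W^2$. By Step 4 and density, $\operatorname{tr}(f)$ restricts on this set to $c\sum_\gamma\gamma f$. Thus the restriction map in (5) is surjective. It is injective because $K\cdot N(W,C)$ is dense in $N$. ∎

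### 4.3. Proof of Theorem C(3)

Recall that 2-large means the following three conditions:

- $H$ is finite;
- the complement of $\pi^{-1}\mathbf Q_0$ has codimension at least $2$;
- for $r\ge1$, the set $\mathbf V_{(r)}$ of points with $r$-dimensional stabilizer has codimension at least $r+2$.

Suppose there is no boundary. The second condition is Proposition 3.1. The argument of Step 1, applied to the projection onto $\mathfrak g_x$, gives $\mathfrak h=0$. So $\mathbf N=\mathbf Z$ by Proposition 4.1.

The part of $\mathbf N$ not lying over $\mathbf Q_0$ has codimension at least $2$. Inside $\mathbf N_H$, whose fibres over $\Sigma_H$ are single orbits, this follows from Proposition 3.1. Outside $\mathbf N_H$ it follows from Lemma 2.1. Finally, $\mathbf N$ is a vector bundle of rank $d+r$ over $\mathbf V_{(r)}$, which gives the third condition. ∎

## 5. Symbols

We return to a proper action on $X$. Functions may be complex-valued; all constructions commute with conjugation.

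Over a tube $G\times_KV$, the spaces $Q$ and $M$, with their smooth structures, strata and brackets, are $V/K$ and $N/K$. We use Schwarz's theorem [S1]: for a representation of a compact group, every smooth invariant is a smooth function of generators of the polynomial invariants. The following fact is known [Bi, S2].

**Lemma 5.1.** *A diffeomorphism $Q\to Q'$ maps $Q_j$ onto $Q'_j$.*

*Proof.* Write the local model as $V^K\times V'/K$. Along a smooth curve $c(s)$ through the origin, the nonnegative function $|x'|^2$ is $O(s^2)$. So is every invariant of $V'$ of positive degree, since its degree is at least $2$. The derivations at the origin defined by smooth curves therefore form a space isomorphic to $V^K$. Hence the dimension of the stratum through a point is intrinsic. ∎

Near a point of $Q_1$, the space $Q$ has half-space coordinates $(y,t)$, $t\ge0$. Let $(\eta,\tau)$ be the dual coordinates.

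**Definition.** A *symbol of degree $k$* is a smooth function $\sigma$ on $T^*Q_0$, homogeneous polynomial of degree $k$ on the fibres, such that:

- (i) for each $f\in C^\infty(Q)$, the function $\sigma\circ df$ extends to an element of $C^\infty(Q)$;
- (ii) near each point of $Q_1$, $\sigma$ is a polynomial in $\eta$, $t\tau$, $t\tau^2$ with smooth coefficients.

Write $\mathcal S(Q)=\bigoplus_k\mathcal S_k(Q)$.

Condition (ii) says that the coefficient of $\tau^j$ is divisible by $t^{\lceil j/2\rceil}$. Equivalently, the substitution $t=r^2$ turns $\sigma$ into a smooth tensor in $(y,r)$. Changes of half-space coordinates lift to the coordinates $(y,r)$, so (ii) does not depend on the chart. By Lemma 5.1, $\mathcal S(Q)$ depends only on the smooth structure of $Q$.

By polarization, (i) says that $\sigma$ is a symmetric multiderivation of $C^\infty(Q)$. Both conditions are therefore preserved by products and Poisson brackets.

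Every invariant smooth symmetric contravariant tensor on $X$ induces a symbol. Condition (i) is clear, and (ii) follows by restricting to $S^L\oplus\mathbb Re$ in a boundary slice, with $e\in S'$ a unit vector. Note that the generator $t\tau^2$ is not a polynomial in symbols of degree at most $1$. This is one reason why the functions and vector fields of [HPR] cannot suffice.

For a representation $V$, let $\tilde B_k$ be the part of $\tilde B$ of degree $k$ in $\xi$. It is a finitely generated graded $A$-module.

**Proposition 5.2.** $\mathcal S_k(V/K)=C^\infty(V)^K\cdot\tilde B_k$.

*Proof.* Choose real homogeneous generators $p_1,\dots,p_r$ of $A$. A symbol $\sigma$ is determined by the vector of smooth invariants
$$g(\sigma)=\big(\sigma(dp_{i_1},\dots,dp_{i_k})\big)_{I=(i_1,\dots,i_k)} .$$

*(a) The symbols with polynomial $g(\sigma)$ are exactly the elements of $\tilde B_k$.*

If $\sigma\in\tilde B_k$, then $g(\sigma)$ is regular on $\mathbf Q_0\cup\mathbf Q_1$ by the local model. It is therefore polynomial, since $A$ is normal. Schwarz's theorem gives (i), and (2) gives (ii).

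Conversely, let $\sigma$ be a symbol with $g(\sigma)$ polynomial. By Zariski density of the real points, $g(\sigma)$ is a tensor tangent to $\mathbf Q_0\subset\mathbb C^r$. So $\sigma$ is a regular function on $T^*\mathbf Q_0$. By (ii), (1) and (2), it is regular over a neighbourhood of each point of $Q_1$. Every component of $\mathbf Q_1$ contains such a point, so $\sigma\in\tilde B_k$ by (4).

Now let $\sigma$ be any symbol of degree $k$, and let $\sigma_1,\dots,\sigma_l$ be homogeneous generators of the $A$-module $\tilde B_k$.

*(b) The Taylor series of $g(\sigma)$ at $0$ is a combination of the $g(\sigma_i)$ with invariant formal coefficients.*

The space $g(\mathcal S_k)$ is closed in the $C^\infty$ topology. Indeed, it is defined by invariance, by pointwise linear conditions over $Q_0$, and by the vanishing of finite jets over $Q_1$.

The dilations of $V/K$ preserve this space and act by
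$$g_I(x)\mapsto s^{-e_I}g_I(sx),\qquad e_I=\sum_j\deg p_{i_j}.$$
Decompose the Taylor series of $g(\sigma)$ by weight for this action. The lowest component is a $C^\infty$ limit of multiples of dilates of $g(\sigma)$, so it lies in $g(\mathcal S_k)$. Subtract it and repeat. By (a), all the components lie in $g(\tilde B_k)$, which proves (b).

*(c) At every $v\in V$, the Taylor series of $g(\sigma)$ is a formal combination of the $g(\sigma_i)$.*

After a cutoff, apply (b) to the slice $S$ at $v$. By (1), the $\sigma_i$ generate the completion of $\tilde B_k(S)$ at $0$. By the chain rule and Borel's lemma, there are invariant smooth functions $f_i$ near $Kv$ such that $g(\sigma)-\sum f_ig(\sigma_i)$ is flat at $v$ along $v+S$. Being invariant, this difference is flat at $v$.

Malgrange's theorem [Ma, Ch. VI] says that a smooth vector-valued function is a smooth combination of finitely many given analytic ones if it is a formal combination of them at every point. So $g(\sigma)=\sum f_ig(\sigma_i)$ with smooth $f_i$. Averaging over $K$ makes the $f_i$ invariant. ∎

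## 6. Proofs of Theorems A and B

**Proposition 6.1.** *Every symbol extends continuously to $M$. Its restriction to each stratum is smooth, and restriction to a stratum preserves Poisson brackets.*

*Proof.* The assertions are local on $M$.

First consider a point $[x,\xi]$ such that $K=G_x$ fixes $\xi$. Write the slice as $V=V^K\oplus V'$. Then $M=T^*V^K\times M(V')$ locally, and our point lies in the stratum $T^*V^K\times\{0\}$.

The algebra $\tilde B(V')$ is bigraded by degree in $x$ and in $\xi$. The degree in $\xi$ is nonnegative, and the part of $\xi$-degree $0$ is $A(V')$. By the $GL_2$-symmetry, the same holds with $x$ and $\xi$ exchanged. So $\tilde B(V')$ consists of constants in total degree $0$ and vanishes in total degree $1$.

By Proposition 5.2, a symbol therefore has the local form
$$\sigma=\sigma_0+\sum_i f_ib_i,$$
where $\sigma_0\in C^\infty(T^*V^K)$, $f_i\in C^\infty(M)$, and each $b_i\in\tilde B(V')$ is homogeneous of total degree at least $2$.

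Each $b_i$ satisfies a homogeneous monic equation over $B(V')$, so it tends to $0$ at the vertex of $M(V')$. Hence $\sigma$ has the limit $\sigma_0$ along the stratum. The bracket lowers total degree by $2$. By Schwarz's theorem and the Leibniz rule, the sums $\sum f_ib_i$ thus form a Poisson ideal in $C^\infty(M)\cdot\tilde B(V')$. It follows that $\{\sigma,\sigma'\}_0=\{\sigma_0,\sigma'_0\}$.

Now consider an arbitrary point of $M$. It has the form $[0,\xi]$ in the linear model at its base point. The shear $(x,\xi)\mapsto(x+\xi,\xi)$ preserves $N$, the strata, the symplectic forms and $\tilde B$. It moves our point to $[\xi,\xi]$, which is of the kind already treated. So the assertions hold at $[0,\xi]$ for elements of $\tilde B$. By Proposition 5.2 and Schwarz's theorem, every symbol is locally a smooth function of such elements, so they hold for all symbols.

Thus a symbol has a limit along the dense set $T^*Q_0$ at every point of $M$. These limits define a continuous extension. ∎

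**Proof of Theorem A.** The invariant polynomials of the local models, multiplied by cutoff functions on $Q$, are symbols. They separate the points of $M$ and provide local coordinates on each stratum. With Proposition 6.1, this proves part 1.

By Lemma 5.1, $\phi$ has a cotangent lift $\Phi_0:T^*Q_0\to T^*Q'_0$. This lift identifies the two Poisson algebras of symbols.

Let $z_i\in T^*Q_0$ converge to $z\in M$. Every symbol on $Q'$ converges along $\Phi_0(z_i)$, to a limit depending only on $z$. This applies in particular to the kinetic energy of an invariant metric on $X'$. The base points also converge, so the sequence $\Phi_0(z_i)$ stays in a compact subset of $M'$. Since symbols separate points, it converges to a point depending only on $z$.

Hence $\Phi_0$ has a unique continuous extension $\Phi$. The same construction for $\phi^{-1}$ gives its inverse. This proves part 2.

By Proposition 6.1, the dimension of the stratum through $z$ is the maximal rank of the matrices $(\{\sigma_i,\sigma_j\}(z))$ formed from symbols. So $\Phi$ preserves this dimension. The strata are the connected components of the sets on which it is constant, so $\Phi$ maps strata onto strata.

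Symbols give coordinates on the strata and restrict smoothly to them. So these maps are diffeomorphisms. They preserve brackets, and hence are symplectomorphisms. ∎

**Proof of Theorem B.** The boundary multiplicities of a slice representation occur among those of $X$. By Theorem C(2), $\tilde B=B$ for every slice. By Proposition 5.2, every symbol is induced on each tube by invariant smooth symmetric tensors. An invariant partition of unity glues these tensors. In particular $\mathcal S(Q)\subset C^\infty(M)$.

By Schwarz's theorem, every element of $C^\infty(M')$ is locally a smooth function of symbols. Its pullback by $\Phi$ is therefore locally smooth on $M$, and hence smooth.

If $X'$ also satisfies the multiplicity condition, the same argument applies to $\Phi^{-1}$. The map $\Phi^*$ preserves brackets on the dense set $T^*Q_0$, and so everywhere.

Finally, if $Q$ has no boundary strata, then neither does $Q'$, by Lemma 5.1. ∎

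**Remark 6.2.** This proof is local and uses only the normality of $B$ for the slices. For a polar representation with section $\Sigma$ and generalized Weyl group $\Pi$, Tevelev's theorem gives $B=\mathbb C[\Sigma\oplus\Sigma]^\Pi$, which is normal ([Te]; see [CO, §3]). Representations of cohomogeneity at most $2$ are polar. So for arbitrary proper actions, $\Phi$ is a Poisson diffeomorphism over $Q_0\cup Q_1\cup Q_2$.

**Corollary 6.3.** *Every diffeomorphism between orbit spaces of proper isometric actions is locally bi-Lipschitz for the quotient metrics.*

*Proof.* Let $h$ and $h'$ be the kinetic energies. By Theorem A, $h'\circ\Phi$ is continuous on $M$. It is fibrewise homogeneous of degree $2$, so $h'\circ\Phi\le Ch$ over each compact subset of $Q$. The reverse bound follows by symmetry. The principal stratum is dense and locally convex in the orbit space, so these bounds on its Riemannian metrics give the bounds on distances. ∎
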